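\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[top=3cm,bottom=2cm]{geometry}
\newcommand{\n}[1]{\mathscr{#1}}
\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mol}{\mathrm{mol}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Sharp Convergence Rates in the Optimal Control\\ of the Multiphase Stefan Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We study the recovery of the boundary heat flux in the one-dimensional multiphase Stefan problem from the temperature at the opposite end, posed as an optimal control problem. Abdulla and Poggi proved that the optimal values of a finite difference approximation converge. We show that this convergence can be arbitrarily slow, even for $C^\infty$ data, because of the way the initial enthalpy is approximated. If the initial enthalpy is averaged and the mollification is dropped, the optimal values converge at the rate $(h+\tau)^{2s}$ for measurements in $W_2^s$, $0<s\le 1/2$. The temperature, the heat flux and the boundary trace converge with orders $1$, $1/2$ and $3/4$. These exponents are sharp. No relation between the mesh sizes and no nondegeneracy of the free boundaries is assumed. For the original scheme we give an explicit error bound, which is of first order for regular transversal data.

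\section{Description of Main Results}
\subsection{Introduction and Motivation}
Let $D=(0,\ell)\times(0,T)$. In a material with phase transition temperatures $u^1<\dots<u^J$ and latent heats $\gamma_j>0$, the temperature $u$ and the interfaces $x=\xi_j(t)$ satisfy
\begin{gather*}
\alpha(u)u_t-(k(u)u_x)_x=f\quad\text{where } u\ne u^1,\dots,u^J,\\
u=u^j,\qquad [k(u)u_x]=-\gamma_j\xi_j'\quad\text{on } x=\xi_j(t),\\
u(x,0)=\phi(x),\qquad k(u)u_x|_{x=0}=g(t),\qquad k(u)u_x|_{x=\ell}=p(t).
\end{gather*}
The bracket is the limit from the warmer side minus the limit from the colder side. The weak formulation goes back to \cite{K,O}; see also \cite{LSU}.

\medskip\noindent{\bf Inverse Multiphase Stefan Problem.} Determine $g$, together with $u$ and the interfaces, from a measurement of $u(\ell,\cdot)$.\medskip

Motivated by laser ablation of tissue, Abdulla and Poggi \cite{AP} minimized the $L_2$ misfit of the measurement over a ball in $W_2^1(0,T)$. Their main theorem states that the optimal values of a finite difference scheme converge, and that discrete minimizers and states converge weakly along subsequences. The method was extended to several dimensions and to general operators in \cite{AP2,AC1,AC2}. These results rest on compactness and give no rate. Earlier approximations of two-phase boundary control problems are in \cite{NT,P}.

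More is known for the direct problem. Jerome and Rose \cite{JR} obtained the order $h^{2/3}$ for a regularized Galerkin method. For enthalpy methods without nondegeneracy assumptions the classical order is $h^{1/2}$ \cite{E,NV}, recently extended to evolving surfaces \cite{HSV}. First order in time is due to Rulla \cite{R} and Savar\'e \cite{S}; see also \cite{NSV}. Essentially first order in space was proved by Rulla and Walkington \cite{RW} for a finite element method, and first order by Streit \cite{St} for an explicit one-dimensional scheme with a regular free boundary. These estimates concern the temperature in $L_2(D)$, whereas the cost in \cite{AP} involves a boundary trace. Even an $L_2(D)$ error of order $h+\tau$, combined with the energy bound and the trace inequality, gives only $(h+\tau)^{1/2}$ for the cost.

Here we determine the exact order. The proof has three steps. First, the heat flux has bounded variation in $x$, although the source is merely bounded. This gives a first order estimate in $L_2(D)$. Second, a duality argument transfers that order to the boundary trace, tested against $W_2^{1/2}(0,T)$. Third, an energy comparison gives the order $1/2$ for the flux. The use of convexity to handle the time step and time shifts is taken from \cite{R,S,NSV}. We also use the classical inequality of Kato and the time integration of Baiocchi and Duvaut. The $L_2(D)$ estimate is thus of a known type. To our knowledge, the sharp rates for the optimal values, the trace and the flux are new, as is the example of slow convergence.

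Sections \ref{s:not}--\ref{s:disc} set up the problems, and Section \ref{s:res} states the results. Section \ref{s:pre} collects elementary lemmas. The estimates for the states occupy Sections \ref{s:apriori}--\ref{s:flux}. They are applied to the control problems in Sections \ref{s:conv} and \ref{s:mol}. Section \ref{s:sharp} contains the lower bounds.

\subsection{Notation of Sobolev Spaces}\label{s:not}
$W_q^k$ is the usual Sobolev space on an interval, and $W_2^s$, $0<s<1$, is the Slobodeckij space; $W_2^0=L_2$. The space $W_2^{1,0}(D)$ consists of $u$ with $u,u_x\in L_2(D)$, and $W_2^{1,1}(D)$ requires also $u_t\in L_2(D)$. We write $\Var$ for the essential variation in $x$. We use three standard facts \cite{LM}. Every element of $W_2^{1/2}(0,T)$ is the trace on $x=\ell$ of an element of $W_2^{1,1}(D)$ of comparable norm. For $0<s<1/2$, $W_2^s$ is the interpolation space $[L_2,W_2^{1/2}]_{2s}$. Finally,
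\begin{equation}\label{agmon}
\|u\|_{C[0,\ell]}^2\le C\|u\|_{L_2(0,\ell)}\|u\|_{W_2^1(0,\ell)}.
\end{equation}

\subsection{Multiphase Stefan Optimal Control Problem}
The substitution $v=\int_{u^1}^uk$ leads to
\[
e_t-v_{xx}=f,\qquad e\in b(v):=b_c(v)+\sum_{j=1}^J\gamma_jH(v-v^j),
\]
with $v_x(0,t)=g$ and $v_x(\ell,t)=p$. Here $e$ is the enthalpy, $v^1<\dots<v^J$, and $H$ is the Heaviside graph, $H(0)=[0,1]$. We assume that $b_c$ is locally Lipschitz on $\bb R$ with $b_c'\ge\bar b>0$. Then $\theta=b^{-1}$ is nondecreasing and Lipschitz with constant $1/\bar b$. The data, including the initial temperature $\Phi$ and the measurement $\Gamma$, satisfy
\begin{equation}\label{data}
f\in L_\infty(D),\qquad p\in W_2^1(0,T),\qquad \Phi\in W_2^1(0,\ell),\qquad \Gamma\in L_2(0,T).
\end{equation}
The initial enthalpy is any measurable $e_0\in b(\Phi)$. In \cite{AP} the sets $\{\Phi=v^j\}$ are assumed null, so that $e_0=b(\Phi)$. We do not need this.

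\medskip\noindent{\bf Definition.} A \emph{weak solution} is a function $v\in W_2^{1,1}(D)\cap C(\overline D)$ together with a bounded measurable $e$ such that $e(\cdot,0)=e_0$, $e(\cdot,t)\in b(v(\cdot,t))$ a.e.\ for each $t$, and
\begin{equation}\label{weak}
\int_0^\ell\big(e(x,t)-e(x,t')\big)\eta\,dx=\int_{t'}^t\Big[\int_0^\ell(f\eta-v_x\eta')\,dx+p\eta(\ell)-g\eta(0)\Big]
\end{equation}
for all $t',t\in[0,T]$ and $\eta\in W_2^1(0,\ell)$.\medskip

This is the time-integrated form of the identity in \cite{AP}, required for \emph{some} selection of $b(v)$, as in \cite{AC2}. The arXiv text of \cite{AP} requires it for every selection, and concludes that the sets $\{v=v^j\}$ are null. That cannot be required in general: for $b(v)=v+H(v)$, $\Phi=-1$, $f=1$ and $g=p=0$, one has $e=t-1$, and $v=0$ for $1\le t\le2$. Our proofs allow such mushy regions and do not rely on results of \cite{AP}.

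Fix $R>0$. \emph{Problem $\m I$} is to minimize
\[
\n J(g)=\|v(\ell,\cdot\,;g)-\Gamma\|^2_{L_2(0,T)}\quad\text{over}\quad \n G_R=\{g:\|g\|_{W_2^1(0,T)}\le R\}.
\]
Its value is $\n J_*$, and $\n G_*$ is the set of minimizers.

\subsection{Discrete Optimal Control Problem}\label{s:disc}
Let $m,n\ge2$, $h=\ell/m$, $\tau=T/n$, $x_i=ih$, $t_k=k\tau$, $K_i=[x_i,x_{i+1}]$ and $c_i=x_i+h/2$. Sums over $i$ run from $0$ to $m-1$. For a function $a(t)$, let $a_k$ be its mean over $(t_{k-1},t_k]$, and let $\tilde a$ be the step function with these values. Let $\Phi_i$ and $f_{ik}$ be the means of $\Phi$ over $K_i$ and of $f$ over $K_i\times(t_{k-1},t_k]$. The subscript $\bar t$ denotes the backward difference quotient.

The discrete controls are those of \cite{AP}:
\[
\n G_R^n=\Big\{[g]_n=(g_0,\dots,g_n):\ \|[g]_n\|^2:=\sum_{k=1}^n\tau(g_k^2+g_{k\bar t}^2)\le R^2\Big\}.
\]
Let $g^n$ be the piecewise linear function with $g^n(t_k)=g_k$. Put $\check g^n=g^n$ if $g^n\in\n G_R$, and $\check g^n=Rg^n/\|g^n\|_{W_2^1}$ otherwise. For $g\in\n G_R$, extended by $g(0)$ to $t<0$, let $\n Q_ng$ be the vector of its means.

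For $u\in\bb R^m$ set $\partial u_i=(u_i-u_{i-1})/h$ if $1\le i\le m-1$, and $\partial u_0=\partial u_m=0$. With $\Delta u_i=(\partial u_{i+1}-\partial u_i)/h$ we have $\sum hw_i\Delta u_i=-\sum h\,\partial w_i\,\partial u_i$.

\medskip\noindent{\bf Discrete State Vector.} Given a function $\vartheta$ and initial values $e_i(0)$, we solve, for $k=1,\dots,n$ and $0\le i\le m-1$,
\begin{equation}\label{scheme}
e_{i\bar t}(k)=\Delta v_i(k)+F_i(k),\qquad F_i(k)=f_{ik}+h^{-1}\big(p_k1_{i=m-1}-g^n_k1_{i=0}\big),
\end{equation}
where $v_i(k)=\vartheta(e_i(k))$ for all $k\ge0$. The boundary value and the cost are
\begin{equation}\label{cost}
v_\ell(k)=v_{m-1}(k)+hp_k,\qquad \sum_{k=1}^n\tau\big(v_\ell(k)-\Gamma_k\big)^2 .
\end{equation}
We consider two choices.
\begin{itemize}
\item The \emph{enthalpy scheme} has $\vartheta=\theta$ and $e_i(0)=h^{-1}\int_{K_i}e_0$. Its cost is $\n I_n$, with minimum $\n I_{n*}$ over $\n G_R^n$.
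\item The \emph{mollified scheme} has $\vartheta=\theta_n:=b_n^{-1}$ and $e_i(0)=b_n(\Phi_i)$. Here $b_n$ is the convolution of $b$ with the standard even mollifier supported in $[-1/n,1/n]$. Its cost is $\n I_n^{\mol}$, with minimum $\n I^{\mol}_{n*}$. This is exactly the discrete problem of \cite{AP}, where $v_\ell$ is called $v_m$.
\end{itemize}
Let $\varphi_0,\dots,\varphi_{m-1}$ be the hat functions with nodes $c_i$, continued as constants on $[0,c_0]$ and $[c_{m-1},\ell]$. Then $\sum\varphi_i=1$ and $\int\varphi_i=h$. The interpolated temperature is
\[
V(x,t)=\sum v_i(k)\varphi_i(x),\qquad t_{k-1}<t\le t_k .
\]

\subsection{Formulation of the Main Results}\label{s:res}
We assume \eqref{data} throughout. Constants $C$ depend only on $b,\ell,T$, the index $s$ below, and upper bounds for $R$ and for the norms of the data named in the hypotheses. Put
\[
\lambda=h+\tau,\qquad \sigma_n=\|\Gamma-\tilde\Gamma\|_{L_2(0,T)}^2 .
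\]

\begin{theorem}\label{t:value}
The set $\n G_*$ is nonempty. Let $\Gamma\in W_2^s(0,T)$, $0\le s\le1/2$.
\begin{enumerate}[(a)]
\item On every mesh,
\[
|\n J_*-\n I_{n*}-\sigma_n|\le C\lambda^{3/4+s/2},\qquad |\n J_*-\n I_{n*}|\le C\lambda^{2s}.
\]
In particular, $|\n J_*-\n I_{n*}|\le C(h+\tau)$ if $\Gamma\in W_2^{1/2}(0,T)$.
\item If $[g]_n\in\n G_R^n$ and $\n I_n([g]_n)\le\n I_{n*}+\ep_n$, then $\n J(\check g^n)-\n J_*\le\ep_n+C\lambda^{3/4+s/2}$. If also $\n J_*=0$, then $\n J(\check g^n)\le2\ep_n+C\lambda^{3/2}$.
\item Let $\varkappa_n\downarrow0$ and $\lambda^{3/4}/\varkappa_n\to0$, and let $[g]_n$ minimize $\n I_n+\varkappa_n\|\cdot\|^2$ over $\n G_R^n$. Then the $W_2^1$ distance from $g^n$ to the set of elements of $\n G_*$ of least norm tends to zero.
\end{enumerate}
\end{theorem}

Part (b) gives a rate even for $\Gamma\in L_2$. Theorem \ref{t:value} rests on the following estimates.

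\begin{theorem}\label{t:state}
Let $g\in\n G_R$, $[g]_n\in\n G_R^n$ and $\delta=h+\tau+\|g-g^n\|_{L_2(0,T)}$. For the enthalpy scheme,
\begin{align*}
\|v-V\|_{L_2(D)}&\le C\delta,& \|v_x-V_x\|_{L_2(D)}&\le C\delta^{1/2},\\
\|v-V\|_{L_2(0,T;C[0,\ell])}&\le C\delta^{3/4},& \sup_{\overline D}|v-V|&\le C\delta^{1/4}.
\end{align*}
\end{theorem}

Let $\mu_n$ be the total length of those cells $K_i$ that contain a point where $\min_j|\Phi-v^j|\le1/n$. If the sets $\{\Phi=v^j\}$ are null, then $\mu_n\to0$ as $m,n\to\infty$. If $\Phi\in C^1$ and $\Phi'\ne0$ on these sets, then $\mu_n=O(h+\tau)$.

\begin{theorem}\label{t:mol}
For the mollified scheme the following hold.
\begin{enumerate}[(a)]
\item Theorem \ref{t:state} holds with $\delta$ increased by $n^{-1/2}+\mu_n$. If $\Gamma\in W_2^{1/2}(0,T)$, then $|\n J_*-\n I^{\mol}_{n*}|\le C(h+n^{-1/2}+\mu_n)$.
\item If $f_t\in L_1(D)$, $\Phi\in W_1^2(0,\ell)$ and $\Gamma\in W_2^1(0,T)$, then $|\n J_*-\n I^{\mol}_{n*}|\le C(h+\tau+\mu_n)$.
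\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:sharp}
Let $b(v)=v+H(v)$.
\begin{enumerate}[(a)]
\item There are polynomials $f,p,\Phi,\Gamma^+,\Gamma^-$ such that on every mesh $|\n J_*-\n I_{n*}|\ge T(\ell h+\tau)$ for at least one of $\Gamma^\pm$. The same holds for $\n I_{n*}^{\mol}$.
\item Neither the exponent $2s$ in Theorem \ref{t:value}(a), for $0<s\le1/2$, nor any exponent in Theorem \ref{t:state} can be increased.
\item Let $r_n\downarrow0$ and $m=n$. There are $\ell,T,R>0$, constants $f,p,\Gamma$, and $\Phi\in C^\infty[0,\ell]$ with exactly one zero, such that $\n I^{\mol}_{n*}-\n J_*\ge r_n$ for all large $n$.
\end{enumerate}
\end{theorem}

Thus the convergence theorem of \cite{AP} admits no rate under its own hypotheses, and the term $\mu_n$ cannot be omitted. We do not know the best power of $n$ in Theorem \ref{t:mol}(a). No rate is claimed for the controls themselves.

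\section{Preliminary Results}\label{s:pre}
The function $\theta_n$ is increasing and Lipschitz with constant $1/\bar b$. Since $b_n(v)$ is an average of $b$ over $[v-1/n,v+1/n]$, we have $|\theta_n-\theta|\le1/n$.

Call \eqref{scheme} \emph{admissible} if $\vartheta\in\{\theta,\theta_n\}$ and $\max|v_i(0)|+\sum h(\partial v_i(0))^2\le C$. Both schemes above are admissible: in each, $v_i(0)$ is a value of $\Phi$ on $K_i$, so $\sum h(\partial v_i(0))^2\le4\|\Phi'\|_{L_2}^2$. For an admissible scheme put $\varrho=0$ if $\vartheta=\theta$ and $\varrho=1/n$ otherwise, and define
\begin{equation}\label{delta}
d=\max_{0\le i\le m}\Big|\int_0^{x_i}e_0-\sum_{l<i}he_l(0)\Big|,\qquad
\delta=h+\tau+\|g-g^n\|_{L_2}+d+\sqrt\varrho .
\end{equation}
For the enthalpy scheme this is the $\delta$ of Theorem \ref{t:state}. Always $\delta\le C$.

\begin{lemma}
The system \eqref{scheme} has a unique solution, which depends continuously on $[g]_n$.
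\end{lemma}
\begin{proof}
Let $P$ be a primitive of $\vartheta^{-1}$. Step $k$ is the optimality condition for the uniformly convex function
$u\mapsto\sum h\big[P(u_i)+\frac\tau2(\partial u_i)^2-(e_i(k-1)+\tau F_i(k))u_i\big]$.
\end{proof}

\begin{lemma}\label{l:maps}
If $g\in\n G_R$ and $[g]_n=\n Q_ng$, then $\|[g]_n\|\le\|g\|_{W_2^1}$ and $\|g-g^n\|_{L_2}\le C\tau$. If $[g]_n\in\n G_R^n$, then $\|g^n\|_{W_2^1}^2\le\|[g]_n\|^2+C\tau$ and $\|g^n-\check g^n\|_{W_2^1}\le C\tau$.
\end{lemma}
\begin{proof}
The first inequality is Jensen's. On $(t_{k-1},t_k]$ we have $|g-g^n|\le\int_{t_{k-2}}^{t_k}|g'|$, which gives the second. By convexity, $\|g^n\|_{W_2^1}^2\le\|[g]_n\|^2+\tau g_0^2/2$. Also $|g_0|\le C\|[g]_n\|$. The last two inequalities follow.
\end{proof}

\begin{lemma}\label{l:unique}
There is at most one weak solution.
\end{lemma}
\begin{proof}
Let $y,z$ be the differences of the enthalpies and of the temperatures, and let $Z=\int_0^tz$. Take $t'=0$ and $\eta=z(\cdot,t)$ in \eqref{weak}, and integrate in $t$. This gives $\int_Dyz+\frac12\|Z_x(\cdot,T)\|_{L_2}^2=0$. Since $yz\ge\bar bz^2$, we get $z=0$, and then $y=0$ by \eqref{weak}.
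\end{proof}

Put $\Psi(a)=\int_0^a\theta$ and $\Lambda(a,c)=\int_c^a(\theta(r)-\theta(c))\,dr$.

\begin{lemma}
For all real $a,a',c$,
\begin{gather}
\tfrac{\bar b}2(\theta(a)-\theta(c))^2\le\Lambda(a,c)\le(a-c)(\theta(a)-\theta(c)),\label{c1}\\
(\theta(a)-\theta(c))(a-a')=\Lambda(a',a)+\Lambda(a,c)-\Lambda(a',c),\label{c2}\\
\theta(c)(a'-a)\le\Psi(a')-\Psi(a)+\Lambda(a,c).\label{c3}
\end{gather}
\end{lemma}
\begin{proof}
For \eqref{c1} use $0\le\bar b\theta'\le1$. Identity \eqref{c2} follows from $\Lambda(a,c)=\Psi(a)-\Psi(c)-\theta(c)(a-c)$. The right side of \eqref{c3} exceeds the left side by $\Lambda(a',c)$.
\end{proof}

\section{Proofs of the Main Results}
\subsection{Energy and Variation Estimates for the Discrete Problem}\label{s:apriori}
The first lemma is a version of the $L_\infty$ and energy estimates of \cite{AP}.

\begin{lemma}\label{l:energy}
For an admissible scheme and $[g]_n\in\n G_R^n$,
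\[
\max_{i,k}\big(|v_i(k)|+|e_i(k)|\big)+\max_k\sum h(\partial v_i(k))^2+\sum_{k=1}^n\tau\sum h\big(e_{i\bar t}v_{i\bar t}+v_{i\bar t}^2\big)(k)\le C .
\]
\end{lemma}
\begin{proof}
Note that $e_{i\bar t}v_{i\bar t}\ge\bar bv_{i\bar t}^2$. Let $X$ be the maximum over $0\le q\le n$ of
\[
X_q=\sum_{k=1}^q\tau\sum he_{i\bar t}v_{i\bar t}+\tfrac12\sum h(\partial v_i(q))^2 .
\]
Then $\sum hv_i(k)^2\le C(1+X)$, and so $\max|v_i(k)|\le C(1+\sqrt X)$. Multiply \eqref{scheme} by $\tau hv_{i\bar t}(k)$ and sum:
\[
X_q\le X_0+\sum_{k=1}^q\tau\Big[\sum hf_{ik}v_{i\bar t}+p_kv_{m-1,\bar t}-g_k^nv_{0\bar t}\Big].
\]
The source term is at most $C\sqrt X$. The sequences $p_k$ and $g_k^n$ are bounded and have bounded variation. Summation by parts therefore bounds the other two terms by $C\max|v_i(k)|$. Thus $X\le C(1+\sqrt X)$, and $X\le C$. The bound on $e_i(k)$ follows because $b$ is locally bounded.
\end{proof}

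In particular,
\begin{equation}\label{holder}
\|V(\cdot,t)\|_{W_2^1}\le C,\qquad \|V(\cdot,t)-V(\cdot,t')\|_{L_2}^2\le C(|t-t'|+\tau).
\end{equation}

Fix $r_0>0$ such that the intervals $[v^j-r_0,v^j+r_0]$ are disjoint. Fix a function $\Theta$ that equals $|v-v^j|$ on the $j$th interval and is $C^2$ away from the points $v^j$, with bounded first and second derivatives. Then
\begin{equation}\label{semi}
\Theta(a')-\Theta(a)\ge\xi(a'-a)-C(a'-a)^2 .
\end{equation}
Here $\xi=\Theta'(a)$ if $a\notin\{v^j\}$, and $\xi\in[-1,1]$ is arbitrary otherwise.

\begin{lemma}\label{l:var}
For the enthalpy scheme, $N_k=\sum h\big(|\Delta v_i(k)|+|\Delta[\Theta(v(k))]_i|\big)$ satisfies $\sum_{k=1}^n\tau N_k^2\le C$.
\end{lemma}
\begin{proof}
Fix $k$. We claim that $\xi_i$ can be chosen as in \eqref{semi}, with $a=v_i(k)$, so that
\[
\xi_ie_{i\bar t}\ge|e_{i\bar t}|-C|v_{i\bar t}|.
\]
If $v_i(k)\in\{v^j\}$, take $\xi_i=\sgn e_{i\bar t}$. Otherwise consider the closed segment between $v_i(k-1)$ and $v_i(k)$. If it contains no $v^j$, or has length at least $r_0$, then $|e_{i\bar t}|\le C|v_{i\bar t}|$, and the claim holds. In the remaining case it contains some $v^j$ within $r_0$ of $v_i(k)$. Then $\xi_i=\sgn(v_i(k)-v^j)=\sgn v_{i\bar t}=\sgn e_{i\bar t}$. This proves the claim.

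Apply \eqref{semi} at the neighbors of $i$ and use \eqref{scheme}:
\[
\Delta[\Theta(v)]_i\ge\xi_i\Delta v_i-C\big((\partial v_i)^2+(\partial v_{i+1})^2\big)\ge|e_{i\bar t}|-w_i,
\]
where $w_i=C\big(|v_{i\bar t}|+|F_i|+(\partial v_i)^2+(\partial v_{i+1})^2\big)$. The left side sums to zero. Hence $\sum h|e_{i\bar t}|\le\sum hw_i$ and $\sum h|\Delta[\Theta(v)]_i|\le2\sum hw_i$. Since $|\Delta v_i|\le|e_{i\bar t}|+|F_i|$ and $\sum h|F_i|\le C$, Lemma \ref{l:energy} gives $N_k^2\le C(1+\sum hv_{i\bar t}^2)$. Sum over $k$.
\end{proof}

\subsection{Existence and Regularity of the State}
\begin{lemma}\label{l:exist}
For $g\in\n G_R$ there is a unique weak solution. It satisfies
\[
\|v\|_{W_2^{1,1}(D)}+\sup_t\|v(\cdot,t)\|_{W_2^1}+\|e\|_{L_\infty}+\|N\|_{L_2(0,T)}\le C,
\]
where $N(t)=\|v_x(\cdot,t)\|_{L_\infty}+\Var v_x(\cdot,t)+\Var\,[\Theta(v)]_x(\cdot,t)$.
\end{lemma}
\begin{proof}
Use the enthalpy scheme with $m=n\to\infty$ and $[g]_n=\n Q_ng$. By \eqref{holder}, \eqref{agmon} and the Arzel\`a--Ascoli argument, a subsequence of $V$ converges uniformly to a continuous $v$. The bounds of Lemma \ref{l:energy} pass to the limit, and $V_x\rightharpoonup v_x$ in $L_2(D)$.

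Multiply \eqref{scheme} by $\tau h\eta(c_i)$, with $\eta$ smooth, and sum. This shows that for each $t$ the bounded step functions with values $e_i(k)$, $t_{k-1}<t\le t_k$, converge weakly to some $e(\cdot,t)$ satisfying \eqref{weak}. For each $\ep>0$ they eventually lie between $\min b(v-\ep)$ and $\max b(v+\ep)$. Hence $e\in b(v)$. Uniqueness is Lemma \ref{l:unique}.

The derivative of $\sum u_i\varphi_i$ has variation $\sum h|\Delta u_i|$ and vanishes near $x=0$. Also $\sum\Theta(v_i(k))\varphi_i\to\Theta(v)$ uniformly. Lower semicontinuity, Fatou's lemma and Lemma \ref{l:var} give the bound for $N$.
\end{proof}

\begin{lemma}\label{l:cons}
For a.e.\ $t$ and any numbers $|a_i|\le C$,
\[
\sum\Big|\int_0^\ell\varphi_i\,\big(v-v(c_i,t)\big)(e-a_i)\,dx\Big|\le Ch^2(1+N(t)).
\]
\end{lemma}
\begin{proof}
We omit $t$. Let $S_i=\{x\in(0,\ell):\varphi_i(x)>0\}$. The oscillation of $v$ on $S_i$ is at most $C\sqrt h$. We may assume that it is less than $r_0$, since the lemma is trivial for $h$ bounded below.

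Suppose that $v=v^j$ somewhere in $S_i$. Then $\Theta(v)=|v-v^j|$ on $S_i$, and this function has an interior minimum. So the essential infimum of its derivative is at most $0$, and the essential supremum is at least $0$. Hence $|v_x|=|[\Theta(v)]_x|\le\Var_{S_i}[\Theta(v)]_x$ a.e.\ on $S_i$. The $i$th term is then at most $Ch^2\Var_{S_i}[\Theta(v)]_x$.

Otherwise $|e-b(v(c_i))|\le C|v-v(c_i)|$ on $S_i$. The $i$th term is then at most
\[
Ch^2\int_{S_i}v_x^2+C\Big|\int\varphi_i\,(v-v(c_i))\Big|.
\]
For $1\le i\le m-2$ we have $\int\varphi_i(x-c_i)\,dx=0$, so the last integral is at most $Ch^2\Var_{S_i}v_x$. For $i=0$ and $i=m-1$ it is at most $Ch^2\|v_x\|_{L_\infty}$. Each point lies in at most two of the $S_i$, and summation finishes the proof.
\end{proof}

\subsection{First Order Estimates for the Temperature and its Trace}
In this section and the next, the scheme is any admissible one, and $\delta$ is given by \eqref{delta}. Let $\tilde v_i,\tilde e_i$ be the step functions of $t$ with values $v_i(k),e_i(k)$ on $(t_{k-1},t_k]$. Let $\hat e_i$ be the piecewise linear function with $\hat e_i(t_k)=e_i(k)$. Define
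\begin{gather*}
z_i=v(c_i,t)-\tilde v_i,\qquad y_i=\frac1h\int_0^\ell e\varphi_i\,dx-\hat e_i,\qquad W_i=\int_0^t\partial z_i,\\
\m B(t)=\sum\int_0^\ell\varphi_i\Lambda(e,\tilde e_i)\,dx .
\end{gather*}

\begin{lemma}\label{l:main}
We have
\begin{equation}\label{main}
\int_0^T\Big(\m B+\sum hz_i^2\Big)dt+\sup_t\sum hW_i^2\le C\delta^2 .
\end{equation}
Moreover, for all $t$ and $u\in\bb R^m$,
\begin{equation}\label{neg}
\Big|\sum hu_iy_i(t)\Big|\le C\delta\Big(\sum hu_i^2+\sum h(\partial u_i)^2\Big)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: the error equation.} For $1\le i\le m$ take $\eta=\chi_i:=\varphi_0+\dots+\varphi_{i-1}$ in \eqref{weak}. Note that $\chi_m=1$, and that $-\int v_x\chi_i'=(v(c_i,t)-v(c_{i-1},t))/h$ for $i<m$. Subtracting the sum of the first $i$ equations \eqref{scheme} gives
\[
\sum_{l<i}hy_l=W_i+\beta_i+\sum_{l<i}hG_l^0 .
\]
Here $G_l^0(t)$ is the integral over $(0,t)$ of $h^{-1}\int_{K_l}f\,dx$ minus its time averages $f_{lk}$, so that $|G^0_l|\le C\tau$. Further, $\beta_0=0$ and
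\[
\beta_i=\int_0^\ell e_0\chi_i-\sum_{l<i}he_l(0)+\int_0^t\Big[\int_0^\ell f\,(\chi_i-1_{(0,x_i)})\,dx-(g-\widetilde{g^n})+1_{i=m}(p-\tilde p)\Big].
\]
Since $\|\chi_i-1_{(0,x_i)}\|_{L_1}\le h$, we have $|\beta_i(0)|\le C\delta$ and $\|\max_i|\beta_i'|\,\|_{L_2(0,T)}\le C\delta$. Put
\[
a_i=\beta_i-x_i\beta_m/\ell,\qquad G_i=G_i^0+\beta_m/\ell,\qquad Y_i=W_i+a_i .
\]
Then
\begin{equation}\label{Y}
Y_0=Y_m=0,\qquad Y_{i+1}-Y_i=h(y_i-G_i),\qquad |G_i|+|a_i|\le C\delta .
\end{equation}
Also $Y_i'=\partial z_i+a_i'$. Summation by parts yields
\begin{equation}\label{ode}
\frac12\frac d{dt}\sum hY_i^2+\sum hz_iy_i=\sum hz_iG_i+\sum hY_ia_i'.
\end{equation}

\emph{Step 2: coercivity.} We have $hz_iy_i=\int\varphi_iz_i(e-\hat e_i)\,dx$ and
\begin{equation}\label{split}
z_i=\big(v(c_i,t)-v\big)+\big(\theta(e)-\theta(\tilde e_i)\big)+\big(\theta(\tilde e_i)-\tilde v_i\big).
\end{equation}
The first part is controlled by Lemma \ref{l:cons}. The third is at most $\varrho$ in absolute value. For the second, \eqref{c2} gives
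\[
\big(\theta(e)-\theta(\tilde e_i)\big)(e-\hat e_i)\ge\Lambda(e,\tilde e_i)-\Lambda(\hat e_i,\tilde e_i).
\]
On $(t_{k-1},t_k]$, the value $\hat e_i$ lies between $e_i(k-1)$ and $e_i(k)$. So \eqref{c1} gives
\[
\Lambda(\hat e_i,\tilde e_i)\le\Lambda(e_i(k-1),e_i(k))\le\tau^2e_{i\bar t}v_{i\bar t}+C\varrho .
\]
Therefore
\[
\sum hz_iy_i\ge\m B-Ch^2(1+N)-\tau^2\sum he_{i\bar t}v_{i\bar t}-C\varrho .
\]
By Lemmas \ref{l:energy} and \ref{l:exist}, the subtracted terms have time integral at most $C\delta^2$.

\emph{Step 3: conclusion.} From \eqref{split} and \eqref{c1} we get $\sum hz_i^2\le C(\m B+\delta^2)$. Hence $\sum hz_iG_i\le\m B/2+C\delta^2$. Gronwall's lemma, applied to \eqref{ode}, gives
\[
\sup_t\sum hY_i^2+\int_0^T\m B\le C\delta^2 .
\]
This implies \eqref{main}. By \eqref{Y}, $\sum hu_iy_i=\sum hu_iG_i-\sum hY_i\partial u_i$, which gives \eqref{neg}.
\end{proof}

\begin{lemma}\label{l:dual}
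We have $\|v-V\|_{L_2(D)}\le C\delta$. For $x_*\in\{0,\ell\}$ and $\psi\in W_2^{1,1}(D)$,
\[
\Big|\int_0^T(v-V)(x_*,t)\,\psi(x_*,t)\,dt\Big|\le C\delta\|\psi\|_{W_2^{1,1}(D)}.
\]
\end{lemma}
\begin{proof}
Let $z=\sum z_i\varphi_i$ and $Z=\int_0^tz$. Since $|v-V-z|\le hN(t)$, it suffices to prove both bounds for $z$. By \eqref{main},
\[
\|z\|_{L_2(D)}+\sup_t\|Z_x(\cdot,t)\|_{L_2}\le C\delta .
\]
Put $\psi_1=x\psi/\ell$. Then
\[
\int_0^Tz\psi|_{x=\ell}\,dt=\int_D(z\psi_1)_x=\int_D\big(z\psi_{1x}-Z_x\psi_{1t}\big)+\int_0^\ell Z_x\psi_1|_{t=T}\,dx .
\]
The right side is bounded by $C\delta\|\psi\|_{W_2^{1,1}(D)}$. The case $x_*=0$ is symmetric.
\end{proof}

\subsection{Estimate for the Heat Flux and Proof of Theorem \ref{t:state}}\label{s:flux}
We prove the four estimates of Theorem \ref{t:state} for every admissible scheme. The first is in Lemma \ref{l:dual}. Define
\begin{gather*}
\m H(t)=\int_0^\ell\Psi(e(x,t))\,dx,\qquad \m L(u)=\int_Dfu+\int_0^T\big(pu(\ell,t)-gu(0,t)\big)dt,\\
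\m E=\m H(0)-\m H(T)+\m L(v).
\end{gather*}
Lemma \ref{l:dual} gives $|\m L(V)-\m L(v)|\le C\delta$. By convexity and \eqref{weak} with $\eta=v(\cdot,t)$,
\[
\m H(t)-\m H(t')\le\int_0^\ell v(x,t)\big(e(x,t)-e(x,t')\big)dx\le C|t-t'|.
\]
So $\m H$ is Lipschitz.

\emph{Step 1: an upper bound for the energy.} At $t=t_k$, the difference $\Psi(e)-\Psi(e_i(k))$ lies between $\theta(e_i(k))(e-e_i(k))$ and $v\,(e-e_i(k))$. Multiply by $\varphi_i$, integrate and sum. We find that $\m H(t_k)-\sum h\Psi(e_i(k))$ lies between
\[
\sum hv_i(k)y_i-C\varrho\qquad\text{and}\qquad\sum hv(c_i,t_k)y_i+Ch .
\]
By \eqref{neg}, it is $O(\delta)$. Now multiply \eqref{scheme} by $\tau hv_i(k)$ and sum. The function $\int_0^a\vartheta$ is convex, and it differs from $\Psi(a)$ by at most $\varrho|a|$. Hence
\begin{equation}\label{upper}
\|V_x\|^2_{L_2(D)}\le\sum h\Psi(e_i(0))-\sum h\Psi(e_i(n))+\m L(V)+C\delta\le\m E+C\delta .
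\end{equation}
Along the sequence used in Lemma \ref{l:exist} we have $\delta\to0$ and $V_x\rightharpoonup v_x$. Therefore $\|v_x\|^2_{L_2(D)}\le\m E$.

\emph{Step 2: a lower bound for a mixed term.} Let $0<r<T/2$ and $D_r=(0,\ell)\times(0,T-r)$. A bar denotes the average over the time interval $(t,t+r)$. Apply \eqref{weak} on this interval with $\eta=V(\cdot,t)$:
\[
\int_0^\ell V_x\bar v_x\,dx=-\frac1r\int_0^\ell V\big(e(x,t+r)-e(x,t)\big)dx+\int_0^\ell\bar fV\,dx+\bar pV(\ell,t)-\bar gV(0,t).
\]
Since $V=\sum\varphi_i\tilde v_i$, inequality \eqref{c3} with $c=\tilde e_i$ gives
\[
\int_0^\ell V\big(e(x,t+r)-e(x,t)\big)dx\le\m H(t+r)-\m H(t)+\m B(t)+C\varrho .
\]
We integrate over $0<t<T-r$. The terms containing $\bar f,\bar p,\bar g$ then add up to $\m L(v)+O(r+\delta)$. For $\bar f$, replace $V$ by $v$, move the time shift to $v$, and use $v_t\in L_2(D)$. For the other two, use $\|\bar p-p\|_{L_2}+\|\bar g-g\|_{L_2}\le Cr$ and Lemma \ref{l:dual}. By \eqref{main} and the Lipschitz continuity of $\m H$,
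\begin{equation}\label{lower}
\int_{D_r}V_x\bar v_x\ge\m E-C(r+\delta+\delta^2/r).
\end{equation}

\emph{Step 3: conclusion.} We have $\|\bar v_x\|^2_{L_2(D_r)}\le\|v_x\|^2_{L_2(D)}\le\m E$. Together with \eqref{upper} and \eqref{lower}, this gives
\[
\|V_x-\bar v_x\|_{L_2(D_r)}^2\le C(r+\delta+\delta^2/r).
\]
Passing to the limit as in Step 1, with $r$ fixed, gives $\|v_x-\bar v_x\|^2_{L_2(D_r)}\le Cr$. We may assume $\delta<T/2$, since otherwise the theorem is trivial. Take $r=\delta$. The strip $T-\delta<t<T$ contributes at most $C\delta$, by \eqref{holder} and Lemma \ref{l:exist}. Thus $\|v_x-V_x\|_{L_2(D)}^2\le C\delta$.

By \eqref{agmon}, $\int_0^T\max_x|v-V|^2dt\le C\delta\cdot\delta^{1/2}$. This is the third estimate. Finally, for each $t$ there is a $t'$ with $|t-t'|\le\delta$ and $\|(v-V)(\cdot,t')\|_{L_2}^2\le C\delta$. By \eqref{holder} and $v_t\in L_2(D)$, the same bound holds at $t$. Now \eqref{agmon} gives the fourth estimate.\hfill$\square$

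\subsection{Proof of the Convergence of the Discrete Optimal Control Problems}\label{s:conv}
Let $\n I$ be the cost \eqref{cost} of any admissible scheme, and let $\tilde v_\ell$ be the step function with values $v_\ell(k)$. Put
\[
\zeta=v(\ell,\cdot)-\tilde v_\ell=(v-V)(\ell,\cdot)-h\tilde p .
\]
Section \ref{s:flux} and Lemma \ref{l:dual} give
\[
\|\zeta\|_{L_2}\le C\delta^{3/4},\qquad \Big|\int_0^T\zeta\,v(\ell,t)\,dt\Big|\le C\delta,\qquad \Big|\int_0^T\zeta\psi\,dt\Big|\le C\delta\|\psi\|_{W_2^{1/2}} .
\]
By interpolation, $|\int\zeta\Gamma|\le C\delta^{3/4+s/2}\|\Gamma\|_{W_2^s}$. Since $\Gamma-\tilde\Gamma$ is orthogonal to step functions,
\begin{equation}\label{orth}
\n I([g]_n)+\sigma_n=\|\tilde v_\ell-\Gamma\|_{L_2}^2 .
\end{equation}
Therefore
\begin{equation}\label{unif}
\big|\n J(g)-\n I([g]_n)-\sigma_n\big|=\Big|2\int_0^T\zeta\,\big(v(\ell,t)-\Gamma\big)dt-\|\zeta\|_{L_2}^2\Big|\le C\delta^{3/4+s/2}.
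\end{equation}

\begin{proof}[Proof of Theorem \ref{t:value}]
Let $g,g'\in\n G_R$. Compare both states with the enthalpy scheme for $\n Q_ng'$, and refine the mesh. This gives
\[
\|v(\ell,\cdot\,;g)-v(\ell,\cdot\,;g')\|_{L_2}\le C\|g-g'\|_{L_2}^{3/4}.
\]
So $\n J$ is continuous on $\n G_R$, which is compact in $L_2$. Hence $\n G_*$ is nonempty and weakly compact in $W_2^1$.

(a) By Lemma \ref{l:maps}, $\delta\le C\lambda$ for all pairs $(g,\n Q_ng)$ and $(\check g^n,[g]_n)$. Apply \eqref{unif} to the first pair with $g$ optimal, and to the second with $[g]_n$ optimal. This proves the first inequality. For $s>0$, the definition of the Slobodeckij norm gives $\sigma_n\le C\tau^{2s}$, and this is trivial for $s=0$. Since $2s\le3/4+s/2$, the second inequality follows.

(b) The first claim follows from \eqref{unif} and (a). If $\n J_*=0$, apply \eqref{orth} to $\n Q_ng$ with $g\in\n G_*$. This gives $\n I_{n*}+\sigma_n\le C\lambda^{3/2}$. Then, for the pair $(\check g^n,[g]_n)$,
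\[
\n J(\check g^n)\le2\big(\n I_n([g]_n)+\sigma_n\big)+2\|\zeta\|^2_{L_2}\le2\ep_n+C\lambda^{3/2}.
\]

(c) Let $g_*\in\n G_*$ have least norm. Comparison with $\n Q_ng_*$ gives
\[
\n J(\check g^n)+\varkappa_n\|[g]_n\|^2\le\n J_*+\varkappa_n\|g_*\|_{W_2^1}^2+C\lambda^{3/4}.
\]
Thus $\n J(\check g^n)\to\n J_*$ and $\limsup\|g^n\|_{W_2^1}\le\|g_*\|_{W_2^1}$. Every weak limit of a subsequence is therefore optimal and of least norm. Along that subsequence the norms converge, so the convergence is strong.
\end{proof}

\subsection{The Mollified Scheme: Proof of Theorem \ref{t:mol}}\label{s:mol}
Choose $e_i'(0)\in b(\Phi_i)$. On each cell not counted in $\mu_n$,
\[
|b_n(\Phi_i)-e_i'(0)|\le C/n,\qquad |e_i'(0)-e_0|\le C\int_{K_i}|\Phi'|.
\]
On the other cells these differences are bounded. Hence the mollified scheme has $d\le C(h+1/n+\mu_n)$. Part (a) now follows from Section \ref{s:flux}, \eqref{unif} and Lemma \ref{l:maps}.

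For (b), let $(e_i,v_i)$ solve the mollified scheme. Let $(e_i',v_i')$ solve the admissible scheme with $\vartheta=\theta$, initial values $e_i'(0)$, and the same control. The latter scheme has $\varrho=0$ and $d\le C(h+\mu_n)$. By \eqref{unif}, its optimal value is within $C(h+\tau+\mu_n)$ of $\n J_*$. It suffices to show that the two costs differ by at most $C\kappa$, where $\kappa=1/n+\mu_n$.

\emph{Step 1: the time integrals are close.} Let $\bar y$ be the mean of $e_i(0)-e_i'(0)$. Let $\xi$ have mean zero and solve $\Delta\xi_i=e_i(0)-e_i'(0)-\bar y$. Since $\sum h|e_i(0)-e_i'(0)|\le C\kappa$, we have $|\bar y|+|\xi_i|\le C\kappa$. Put
\[
X_i(k)=\xi_i+\sum_{l=1}^k\tau(v_i-v_i')(l),\qquad\text{so that}\qquad e_i(k)-e_i'(k)=\bar y+\Delta X_i(k).
\]
At a maximum point $i$ of $X(k)$ we have $e_i(k)\le e_i'(k)+\bar y$. There $v_i(k)-v_i'(k)\le|\bar y|/\bar b+1/n$. Hence $\max X(k)\le\max X(k-1)+C\tau\kappa$. Minima are treated in the same way, so $|X_i(k)|\le C\kappa$.

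\emph{Step 2: the boundary values have bounded variation.} The argument applies to either scheme. Put $F(0)=F(1)$ and $A_i(k)=\Delta v_i(k)+F_i(k)$ for $k\ge0$. Thus $A_i=e_{i\bar t}$ for $k\ge1$, and
\[
A_i(k)-A_i(k-1)=\tau\Delta v_{i\bar t}(k)+F_i(k)-F_i(k-1).
\]
Multiply by $\sgn A_i(k)$. Since $v_{i\bar t}\sgn A_i=|v_{i\bar t}|$, we obtain
\[
|A_i(k)|-|A_i(k-1)|\le\tau\Delta|v_{\bar t}(k)|_i+|F_i(k)-F_i(k-1)|.
\]
So $U_i=\sum_k\tau|v_{i\bar t}(k)|$ satisfies
\[
-\Delta U_i\le|\Delta\Phi_i|+|F_i(1)|+\sum_k|F_i(k)-F_i(k-1)|.
\]
Multiplied by $h$, the right side has bounded sum over $i$, by the hypotheses on $\Phi$, $f$, $p$ and $[g]_n$. As $\sum h\Delta U_i=0$, it follows that $\sum h|\Delta U_i|\le C$, and so $|\partial U_i|\le C$. Lemma \ref{l:energy} gives $\sum hU_i\le C$. Hence $U_{m-1}\le C$.

\emph{Step 3: conclusion.} The difference of the costs is
\[
\sum_{k=1}^n\big(X_{m-1}(k)-X_{m-1}(k-1)\big)\big(v_\ell(k)+v_\ell'(k)-2\Gamma_k\big).
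\]
The second factor is bounded and has bounded variation in $k$. Summation by parts gives the bound $C\kappa$.\hfill$\square$

\subsection{Lower Bounds: Proof of Theorem \ref{t:sharp}}\label{s:sharp}
For $v\le-1$ we have $b(v)=b_n(v)=v$. So solutions of the linear problems that stay in this range also solve the nonlinear ones.

\emph{(a)} Take $f=0$, $p=\ell$ and $\Phi=x^2/2-L$. Apply Lemmas \ref{l:energy} and \ref{l:exist} to the linear problem. They show that, for large $L$, all states stay below $-1$, for every control and every mesh. For the zero control the states are
\[
v=x^2/2+t-L,\qquad v_i(k)=c_i^2/2+h^2/24+t_k-L .
\]
A control adds a term $Sg$ to $v(\ell,\cdot)$, and a term $S_n[g]_n$ to $\tilde v_\ell$. The maps $S,S_n$ are linear, and $|S_n[g]_n|\le C$.

Fix $A\ge1+\sup|S_n[g]_n|$, the supremum being over all meshes and controls. Let $\Gamma^\pm=\ell^2/2+t-L\mp A$. The continuous residual is $\pm A+Sg$. The discrete residual is $\pm A+\kappa+S_n[g]_n$, where
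\[
\kappa=\ell h/2+h^2/6+\tau/2 .
\]
The control sets are symmetric. Hence $\n J_*^+=\n J_*^-$ and $\n I^\pm_{n*}=\min\|A\pm\kappa+S_n[g]_n\|_{L_2}^2$. For each control, the two squared norms differ by $4\kappa\int_0^T(A+S_n[g]_n)\ge4\kappa T$. So $\n I_{n*}^+-\n I_{n*}^-\ge4\kappa T$, and one of the two errors is at least $2\kappa T\ge T(\ell h+\tau)$.

\emph{(b)} Let $m=n$ be large. For $s=1/2$ use (a). For $0<s<1/2$, the functions $\Gamma=\tau^s\sin(2\pi t/\tau)$ are bounded in $W_2^s$, and $\sigma_n=T\tau^{2s}/2$. Theorem \ref{t:value}(a) gives $\n J_*-\n I_{n*}\ge T\tau^{2s}/4$ for small $\tau$.

For Theorem \ref{t:state}, take $f=p=0$ and
\[
v=\tau^{1/4}u\Big(\frac{\ell-x}{\sqrt\tau},\frac t\tau\Big)-2,\qquad u(\xi,r)=\frac{\exp\big(-\xi^2/(4+4r)\big)}{\sqrt{1+r}} .
\]
Then $v\le-1$ solves the heat equation, and $\|v(\cdot,0)\|_{W_2^1}\le C$. The flux $g=v_x(0,\cdot)$ has norm $O(\tau^{3/4})$, so $g\in\n G_R$. For $[g]_n=\n Q_ng$ we have $\delta\le C\tau$.

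On $0<t\le\tau$ the function $V$ does not depend on $t$. On the unit square, $u$, $u_\xi$ and $u(0,\cdot)$ have positive $L_2$ distance from the functions independent of $r$. By scaling, the four errors are at least a fixed positive multiple of $\tau$, $\tau^{1/2}$, $\tau^{3/4}$ and $\tau^{1/4}$, respectively.

\emph{(c)} Take $\ell=1$, $T=6$, $f=-1$ and $p=0$. Choose $a_n\in(0,1)$ decreasing to $0$, with $a_n/(r_n+n^{-1/2})\to\infty$. Let $E(x)=\exp(-1/x)$ for $x>0$ and $E(x)=0$ otherwise. Put
\[
\Phi(x)=-\sum_{j\ge1}2^{-j-1}E(x-a_j).
\]
Then $\Phi$ is smooth, $\Phi(0)=0$, $\Phi<0$ on $(0,1]$, and $\Phi\ge-1/(2n)$ on $[0,a_n]$. Also $e_0=\Phi$.

Let $(e_i,v_i)$ solve the mollified scheme. Let $(e_i',v_i')$ solve the admissible scheme with $\vartheta=\theta_n$, $e_i'(0)=\Phi_i$, and the same control. The latter scheme has $d=0$.

For $g=0$, the exact state solves the linear heat equation and satisfies $v\le-t$. Apply the uniform estimate of Section \ref{s:flux} with $g=0$ and any $[g]_n\in\n G_R^n$. For both schemes $\delta\le C(R+n^{-1/2}+\mu_n)$, and $\mu_n\to0$. We can therefore fix $R>0$ so small that, for all large $n$ and all controls,
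\begin{equation}\label{cold}
v_i(k)\le-1,\qquad v_i'(k)\le-1\qquad\text{whenever } t_k\ge2 .
\end{equation}

Put $y=e-e'$ and $z=v-v'$ on the grid. Then $y(k)-\tau\Delta z(k)=y(k-1)$. Initially, $y_i(0)=b_n(\Phi_i)-\Phi_i\ge0$. On cells inside $[0,a_n]$ this quantity is at least an absolute constant $c_*>0$. Hence
\[
Q:=\sum hy_i(0)\ge c_*(a_n-h).
\]
By induction $y(k)\ge0$. Indeed, on the set where $y_i(k)<0$ we have $z_i(k)\le0$, and off this set $z_i(k)\ge0$. So $\Delta z_i(k)$ has nonnegative sum over this set. The same is then true of $y_i(k)$, and the set is empty. It follows that $z\ge0$. Also $\sum hy_i(k)=Q$ for all $k$.

Let $Z_i=\sum_{k=1}^n\tau z_i(k)$. By \eqref{cold}, $z=y$ when $t_k\ge2$, so $\sum hZ_i\ge4Q$. From $\Delta Z=y(n)-y(0)$ we get $|\partial Z_i|\le Q$. Hence $Z_{m-1}\ge3Q$.

Take $\Gamma=-A$, where $A-1$ bounds all the discrete states. For each control, the cost of the mollified scheme exceeds that of the second scheme by
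\[
\sum_{k=1}^n\tau z_{m-1}(k)\big(v_\ell(k)+v_\ell'(k)+2A\big)\ge6Q .
\]
By \eqref{unif} and Lemma \ref{l:maps}, the optimal value of the second scheme is within $Cn^{-1/2}$ of $\n J_*$. Therefore, for large $n$,
\[
\n I^{\mol}_{n*}-\n J_*\ge6c_*(a_n-1/n)-Cn^{-1/2}\ge r_n .\tag*{$\square$}
\]

\end{document}
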